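\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\MC}{\textsc{MaxCut}}
\newcommand{\NAE}{\textsc{GapNAE}}
\newcommand{\TV}[2]{\left\|#1-#2\right\|_{\textsc{tv}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\so}{\sigma^{\circ}}

\title{Tight bounds for testing graphical models:\\ the sample threshold for antiferromagnetic Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In identity testing for the Ising model we are given a model with inverse temperature $\beta$ on an $n$-vertex graph of maximum degree $d$, together with samples from a hidden model. We must decide whether the two distributions are equal or far apart. Bez\'akov\'a, Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda (2019) proved that for $\beta<0$ and $d\le n^{1-\rho}$, a tester with fewer than $e^{|\beta|d/c}/(30n)$ samples must solve an NP-hard problem, where $c$ is a large constant.

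We find the exact threshold. For all $3\le d\le(1-\eta)n$ it is $e^{2(d-1)|\beta|}$, up to a factor polynomial in $n$. Above the threshold, we give a tester that runs in time $e^{2(d-1)|\beta|}\poly(n)$ and assumes nothing about the hidden temperature. This answers a question of Bez\'akov\'a et al. Below the threshold, every tester solves a gap satisfiability problem of size $\Omega(\min\{n,\beta^2nd\})$, and we match this size by an algorithm, up to a logarithmic factor in the exponent. Under the randomized Satisfiability Hypothesis, the optimal running time is therefore $e^{2(d-1)|\beta|}n^{\pm O(1)}$ whenever $|\beta|d\le n^{1-\eps}$.

For proper colorings, we strengthen the known \#BIS-hardness of identity testing to NP-hardness.
\end{abstract}

\section{Introduction}

Identity testing asks whether data came from a given model. For spin systems, the tester receives the description of a \emph{visible} model and independent samples from a \emph{hidden} model of the same family. It must report whether the two Gibbs distributions coincide or are far apart. For the Ising model, polynomially many samples always contain the answer. Extracting the answer can be computationally hard, however, and more samples can make it easier. We locate the number of samples at which the antiferromagnetic problem passes from hard to easy, and we bound the running time on both sides of that point.

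\subsection{Lower bounds for the Ising model}

For a graph $G=(V,E)$ and $\beta\in\mathbb R$, the Ising distribution on $\{\pm1\}^V$ is
\[
\mu_{G,\beta}(\sigma)\propto e^{\beta A(\sigma)},
\]
where $A(\sigma)$ counts the edges whose endpoints have equal spins. The model is \emph{antiferromagnetic} if $\beta<0$. Let $\M(n,d)$ be the set of simple $n$-vertex graphs of maximum degree at most $d$. A \emph{tester} for $\M(n,d)$ is an algorithm for the following problem.

\begin{center}
\fbox{\parbox{0.88\textwidth}{
The input is $G\in\M(n,d)$, a number $\beta$, and independent samples from $\mu_{G^*,\beta^*}$, where $G^*\in\M(n,d)$ and $\beta^*\in\mathbb R$ are unknown. With probability at least $3/4$:
\begin{enumerate}
\item accept if $\mu_{G,\beta}=\mu_{G^*,\beta^*}$;
\item reject if $\TV{\mu_{G,\beta}}{\mu_{G^*,\beta^*}}>1/3$.
\end{enumerate}}}
\end{center}

Daskalakis, Dikkala and Kamath~\cite{DDK} gave an efficient tester for the case in which the correlations of the visible model can be estimated, which includes the ferromagnetic case. One can also learn the hidden model, in time $e^{O(|\beta^*|d)}\poly(n)$~\cite{KM,VMLC}. The main theorem of Bez\'akov\'a, Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite[Theorem 2.1]{BBCSV} is a lower bound for $\beta<0$, $3\le d\le n^{1-\rho}$ and $|\beta|d\ge c\ln n$, where $c=c(\rho)$ is a large constant. It shows that a tester with at most $e^{|\beta|d/c}/(30n)$ samples solves $\MC$ on $\Theta(n^{\min\{\rho/4,1/14\}})$ vertices. Later work treats restricted Boltzmann machines and Potts models in the same range of degrees~\cite{BCSV1}, and arbitrary hidden distributions with conditional sampling oracles~\cite{BCSV2}. We know of no later improvement to the sample bound, the range of degrees or the instance size in that theorem.

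We improve all three. Our bounds are expressed through the quantities
\[
K=2(d-1)|\beta|\qquad\text{and}\qquad N=\min\{n,\ \beta^2nd\}.
\]
Since $d\le n$, we always have $N\ge\min\{n,K^2/4\}$.

The fine-grained corollary in~\cite{BBCSV} assumes the randomized exponential time hypothesis, which recent preprints refute~\cite{OpenAI,Claude}. We use instead the randomized form of the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH}, which is consistent with those algorithms; see~\cite{MIT}. This hypothesis, \emph{rSH}, says that for no $\eps>0$ does a bounded-error algorithm decide 3-SAT formulas of size $s$ in time $2^{O(s^{1-\eps})}$. The reduction behind the next two theorems is unconditional.

\begin{thm}\label{thm:samples}
For every $\eta\in(0,1)$ there is a constant $C$ such that the following holds. Let $3\le d\le(1-\eta)n$, $\beta<0$ and $|\beta|d\ge C\ln n$. Consider testers for $\M(n,d)$ that use at most $e^K/(Cn^2)$ samples.
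\begin{enumerate}
\item If $RP\ne NP$ and $N\ge n^{\alpha}$ for a constant $\alpha>0$, no such tester runs in polynomial time.
\item If rSH holds, no such tester runs in time $2^{O(N^{1-\eps})}$, for any constant $\eps>0$.
\end{enumerate}
\end{thm}

If $d\le n^{1-\rho}$ then $N\ge n^{\rho}$, so part 1 covers the whole range of degrees in~\cite{BBCSV}. Part 2 gives a bound on the running time of all testers.

\begin{thm}\label{thm:time}
Assume rSH and fix $\eta,\eps\in(0,1)$. There is a constant $C'$ such that for $3\le d\le(1-\eta)n$ and $\beta<0$, no tester for $\M(n,d)$ has running time at most $n^{-C'}\min\{e^K,2^{n^{1-\eps}}\}$.
\end{thm}

A tester for degree $d$ also works for smaller degrees. Hence Theorem~\ref{thm:time} extends to all $d\le n-1$, with $e^{(1-2\eta)K}$ in place of $e^K$.

\subsection{Matching algorithms for the Ising model}

The exponent $K$ cannot be improved.

\begin{thm}\label{thm:alg}
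For all $3\le d\le n-1$ and all real $\beta$, there is a tester for $\M(n,d)$ that uses $O(e^Kn^6\log n)$ samples and runs in time $e^K\poly(n)$. It makes no assumption on $\beta^*$.
\end{thm}

The complexity of testing when $|\beta|d=O(\log n)$ but $|\beta^*|d=\omega(\log n)$ was left open in~\cite[Section 8]{BBCSV}. Theorem~\ref{thm:alg} solves this case in polynomial time. Thus under rSH, for every $3\le d\le n-1$, polynomial-time testing of antiferromagnetic models is possible if $|\beta|d=O(\log n)$ and impossible if $|\beta|d=\omega(\log n)$. For $d\le(1-\eta)n$ and $|\beta|d\le n^{1-\eps}$, the optimal running time is $e^Kn^{\pm O(1)}$.

The parameter $N$ is also correct, up to a logarithmic factor. The next theorem is a short consequence of the test in~\cite{DDK} and the sampler of Koehler, Lee and Risteski~\cite{KLR}.

\begin{thm}\label{thm:few}
For all $d$ and $\beta$, there is a tester for $\M(n,d)$ that uses $O(n^6\log n)$ samples and runs in time $\min\{2^n\poly(n),\,n^{O(1+N)}\}$.
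\end{thm}

When $N=n^{o(1)}$ this running time is $2^{n^{o(1)}}$, so one should not expect part 1 of Theorem~\ref{thm:samples} to hold without a condition on $N$.

\subsection{Lower bounds for proper $q$-colorings}

The same problem can be posed for the uniform distribution $\mu_G$ on the proper $q$-colorings of $G$. Let $d_c(q)=q+\lceil\sqrt{q-3/4}-1/2\rceil$. For $d\ge d_c(q)$, a polynomial-time tester was shown in~\cite{BBCSV} to give an FPRAS for \#BIS, a problem that is not known to be NP-hard to approximate. We remove the reliance on \#BIS.

\begin{thm}\label{thm:col}
Fix $q\ge3$ and let $d\ge d_c(q)$. A tester for proper $q$-colorings in $\M(n,d)$ with running time $T$ yields a randomized algorithm for 3-SAT on formulas of size $\Omega(n)$ with running time $T\cdot\poly(n)$. In particular, there is no polynomial-time tester unless $RP=NP$.
\end{thm}

\paragraph{Conventions.}
Theorems~\ref{thm:samples} and~\ref{thm:time} concern sequences $d(n)$ and $\beta(n)$ that are computable in time $\poly(n)$ and change by at most a constant factor from $n$ to $n+1$. Hypotheses and bounds are meant for all sufficiently large $n$. The visible parameter $\beta$ is rational. We ignore the exponentially small errors caused by evaluating exponentials and making random choices with $\poly(n)$ bits of precision.

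\medskip
Section~\ref{sec:main} states the main reduction and derives Theorems~\ref{thm:samples} and~\ref{thm:time} from it. Section~\ref{sec:cut} constructs the hard cut instances, Section~\ref{sec:proof} proves the reduction, and Section~\ref{sec:gadgets} verifies its two gadgets. The algorithms are in Section~\ref{sec:alg}, and colorings are treated in Section~\ref{sec:col}.

\section{Lower bounds for the Ising model}\label{sec:main}

We reduce from a gap version of not-all-equal satisfiability. A \emph{constraint} is a triple of literals, possibly with repetitions. It is satisfied if its three values are not all equal. An instance of $\NAE$ is a list of constraints in which each variable occurs at most $t$ times. It comes with the promise that either all constraints can be satisfied, or every assignment violates at least a $2\gamma$ fraction of them. We fix $t$ and $\gamma$ as in the following standard consequence of the PCP theorem.

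\begin{lemma}\label{lem:pcp}
There are constants $t\ge3$ and $\gamma\in(0,1/2)$, and a polynomial-time reduction from 3-SAT to $\NAE$, such that formulas of size $s$ are mapped to instances with $s\cdot\poly(\log s)$ constraints.
\end{lemma}

Our main technical result is the following.

\begin{thm}\label{thm:main}
For every $\eta\in(0,1)$ there are constants $c,C>0$ such that the following holds for all sufficiently large $n$. Let $3\le d\le(1-\eta)n$, $\beta<0$ and $|\beta|d\ge C\ln n$. Suppose a tester for $\M(n,d)$ has running time $T$ and sample complexity
\[
L\le\frac{\min\{e^K,e^{cn}\}}{Cn^2}.
\]
Then $\NAE$ on instances with at most $cN$ constraints can be decided with success probability at least $2/3$ in time $(T+L)\poly(n)$. This holds even if the tester is promised that $\beta^*=\beta$ and that the total variation distance is either $0$ or at least $0.99$.
\end{thm}

\subsection{Main result for the Ising model: proof overview}

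The outer scheme comes from~\cite{BBCSV}, whose gadgets in turn follow Sly~\cite{Sly}. A graph $H$ is attached to two rigid gadgets. When the gadgets are aligned, they freeze $H$. When they are opposed, their effects on $H$ cancel, and the weight of this phase is governed by $\MC(H)$. The hidden model always prefers the aligned phase, so we can sample from it. The tester then reveals which phase the visible model prefers. Two changes make this scheme tight.

The first change gives the exponent $K$. In~\cite{BBCSV} the hidden graph omits the edges of $H$, so a single flipped spin can expose the difference between the models. Our visible and hidden graphs both contain $H$. They differ only by exchanges of edges $\{u_1v_1,u_2v_2\}\leftrightarrow\{u_1v_2,u_2v_1\}$ among some auxiliary \emph{tuning vertices}. An exchange has no effect on the weight of a configuration near the aligned ground state unless two tuning vertices flip. Each such vertex is held in place by about $d-1$ edges, so this happens with probability about $e^{-2(d-1)|\beta|}$.

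The second change gives the size $N$. When $|\beta|$ is small, a variable must be represented by many spins. Replacing each variable of a sparse instance by a block of twins would give only about $|\beta|n$ variables. Instead we spread each constraint over many edges with random signs, using the fact that a random linear map turns the $\ell_2$ norm into the $\ell_1$ norm~\cite{FLM}. Such embeddings have been used to prove hardness for matrix norms~\cite{BRS,BGGLT}, and blow-ups with random edges have been used for dense problems~\cite{AA}. The resulting scale $\beta^2nd$ is, up to a constant, the squared Frobenius norm of the interaction matrix, which also governs mean-field algorithms~\cite{JKR}.

\subsection{Consequences of the main result: proofs of Theorems~\ref{thm:samples} and~\ref{thm:time}}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Take $c$ and $C\ge1$ from Theorem~\ref{thm:main}, and suppose a tester violates one of the two parts. In both cases $L\le T=2^{o(n)}$, so Theorem~\ref{thm:main} applies. Given a formula of size $s$, use Lemma~\ref{lem:pcp} to obtain an instance with $s'=s\cdot\poly(\log s)$ constraints. Choose the least sufficiently large $n$ with $cN(n)\ge s'$. This $n$ exists because $N(n)\ge\ln^2n$. Our convention on $d(n)$ and $\beta(n)$ gives $N(n)=O(s')$.

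In part 1 we have $n=\poly(s)$. Hence $NP\subseteq BPP$, which implies $RP=NP$~\cite{Ko}. In part 2 we may assume $\eps\le1/2$. Then $\poly(n)\le2^{O(\sqrt N)}$, so we decide the formula in time $2^{O(N^{1-\eps})}\le2^{O(s^{1-\eps/2})}$. This contradicts rSH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We may assume $\eps\le1/2$. Let $C'=2C+3$ and suppose such a tester exists. Its running time is at least $1$, so $K\ge C'\ln n$ and $|\beta|d\ge C\ln n$. It uses at most $e^K/(Cn^2)$ samples. Since $N\ge\min\{n,K^2/4\}$, it runs in time $2^{O(N^{1-\eps})}$. This contradicts part 2 of Theorem~\ref{thm:samples}.
\end{proof}

\section{Hardness of the cut problem}\label{sec:cut}

Write $\cut_H(\sigma)$ for the number of edges of $H$ whose endpoints disagree in $\sigma$. The next lemma produces a graph whose maximum cut has a gap of at least $j$ edges per vertex. We will apply it with $j=\lceil1/|\beta|\rceil$, so that the gap outweighs the entropy of the spins.

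\begin{lemma}\label{lem:cut}
For every $\eps_0\in(0,1)$ there is $c_1\in(0,1/2)$ with the following property. Let $n,D,j$ be positive integers with $D\le n$ and $j\le c_1D$. Let $\Phi$ be an instance of $\NAE$ with at most $c_1\min\{n,nD/j^2\}$ constraints. In randomized time $\poly(n)$ one can compute a simple graph $H$ with at most $\eps_0n$ vertices and maximum degree at most $\eps_0D$, an integer $\theta\in[0,\eps_0nD]$, and a number $g$ satisfying
\[
j\,(|V(H)|+c_1n)\le g\le\eps_0nj/4,
\]
such that with probability at least $0.99$:
\begin{enumerate}
\item if $\Phi$ is satisfiable, then $\theta+g\le\MC(H)\le\theta+3g$;
\item if $\Phi$ is unsatisfiable, then $\MC(H)\le\theta-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parameters.} Define the constants
\[
M=\lceil10^5/\gamma^2\rceil,\qquad R=\lceil(512t^2/\gamma)^2tM\rceil,\qquad \delta=\frac{\eps_0}{16tMR^2},\qquad c_1=\delta^2/2 .
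\]
Let $h=\min\{j,\lfloor\delta D/j\rfloor\}\ge1$, $k=h^2$ and $r=R\lceil j/h\rceil$. Let $m$ be the largest multiple of $k$ that is at most $4R\delta n/r$. Then
\begin{equation}\label{eq:par}
Rj\le rh\le2Rj,\qquad rk\le2R\delta D,\qquad 2R\delta n\le mr\le4R\delta n .
\end{equation}
In particular $m\ge\delta nh/j\ge c_1\min\{n,nD/j^2\}$. Take as many disjoint copies of $\Phi$ as fit, and add constraints on fresh variables until there are exactly $m$ constraints. There are then at most $3m$ variables. In the unsatisfiable case, every assignment violates at least $\gamma m$ constraints. Put
\[
U=Mmr^2h/t^2\qquad\text{and}\qquad g=\gamma U/8 .
\]

\emph{Step 1: a random matrix.} Identify truth values with $\pm1$. If the literals of a constraint $\phi$ take the values $\ell_1,\ell_2,\ell_3$ under an assignment $x$, let
\[
z_\phi(x)=\tfrac12(\ell_1-\ell_2,\ \ell_2-\ell_3,\ \ell_3-\ell_1).
\]
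This vector is linear in $x$. It is zero if $\phi$ is violated. Otherwise it has exactly two nonzero entries, both equal to $\pm1$.

Split the constraints into $m/k$ groups of size $k$. Define a matrix $Q$ with $Mk$ rows for each group by
\[
(Qx)_i=\sum_{\phi\text{ in the group of }i}\langle\zeta_{i,\phi},z_\phi(x)\rangle,
\]
where the vectors $\zeta_{i,\phi}\in\{\pm1\}^3$ are independent and uniform. Then $|Q_{iv}|\le t$, and $Q_{iv}=0$ unless the variable $v$ occurs in the group of $i$.

Let $f(l)$ be the expected absolute value of a sum of $l$ independent uniform signs. If $x$ satisfies $l$ constraints in the group of $i$, then $\E|(Qx)_i|=f(2l)$. For $0\le l<k$ we have
\[
f(2l+2)-f(2l)=\binom{2l}{l}4^{-l}\ge\frac1{2h}.
\]
It follows that $h/2\le f(2k)\le\sqrt2\,h$, the upper bound being Cauchy--Schwarz. It also follows that $\E\|Qx\|_1\le Mm\,f(2k)$ for all $x$, with equality if $x$ satisfies every constraint. In the unsatisfiable case, $\E\|Qx\|_1\le Mm\,(f(2k)-\gamma h/2)$ for all $x$.

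The quantity $\|Qx\|_1$ depends on $3kMm$ independent signs, and changing one of them changes it by at most $2$. By McDiarmid's inequality, it deviates from its mean by more than $\gamma Mmh/32$ with probability at most $2\exp(-\gamma^2Mm/6144)\le2e^{-16m}$. By a union bound over at most $8^m$ assignments, with probability at least $0.999$ no $x$ has such a deviation.

\emph{Step 2: nonnegative weights.} Call the variables and the rows of $Q$ \emph{nodes}. For each group, take the indicator vector $\mathbf 1$ of its rows and of the variables occurring in it. Let $P$ be the sum over the groups of $\mathbf 1\mathbf 1^{\top}/t$. Let $\tilde Q$ be the symmetric matrix on nodes with $\tilde Q_{iv}=\tilde Q_{vi}=Q_{iv}/t^2$ for rows $i$ and variables $v$, and with zeros elsewhere. The matrix $P$ is positive semidefinite, and $|\tilde Q_{uv}|\le P_{uv}\le1$ for all nodes $u,v$.

The vertices of $H$ are the triples $(u,a,l)$, where $u$ is a node, $a\in\{\pm1\}$ and $1\le l\le r$. Define
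\[
W_{(u,a,l),(v,a',l')}=\tfrac12\bigl(P_{uv}-aa'\tilde Q_{uv}\bigr)\in[0,1].
\]
There are at most $2Mm$ nodes, so $|V(H)|\le4Mmr$. Each row of $W$ has at most $D_W=4tMkr$ nonzero entries.

For a configuration $\sigma$, put $p_u=\sum_{a,l}\sigma_{(u,a,l)}$ and $y_u=\sum_{a,l}a\,\sigma_{(u,a,l)}$. Then
\[
-\tfrac14\sigma^\top W\sigma=\tfrac18\bigl(y^\top\tilde Qy-p^\top Pp\bigr).
\]
The form $y^\top\tilde Qy$ is linear in each coordinate, so its maximum over $|y_u|\le2r$ is attained at a vector with entries $\pm2r$. Every such vector arises from a configuration with $p=0$. Therefore
\begin{equation}\label{eq:maxW}
\max_\sigma\Bigl(-\tfrac14\sigma^\top W\sigma\Bigr)=\frac{r^2}{t^2}\max_x\|Qx\|_1 .
\end{equation}

\emph{Step 3: rounding.} Join each pair of distinct vertices independently, with probability equal to the corresponding entry of $W$. For fixed $\sigma$, the quantity $\cut_H(\sigma)-|E(H)|/2$ has mean $-\frac14\sigma^\top W\sigma+\frac14\operatorname{tr}W$. It is a sum of at most $|V(H)|D_W/2$ independent terms, each with range $1/2$. By Hoeffding's inequality, it deviates from its mean by more than $|V(H)|\sqrt{D_W}$ with probability at most $2e^{-16|V(H)|}$. Also $0\le\operatorname{tr}W\le|V(H)|$. So with probability at least $0.999$, every $\sigma$ satisfies
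\begin{equation}\label{eq:round}
\Bigl|\cut_H(\sigma)-\tfrac12|E(H)|+\tfrac14\sigma^\top W\sigma\Bigr|\le2|V(H)|\sqrt{D_W}\le16t^2U\sqrt{tM/r}\le\frac{\gamma U}{32}.
\end{equation}

\emph{Conclusion.} Let $\theta_0=|E(H)|/2+Uf(2k)/h$ and $\theta=\lfloor\theta_0-2g\rfloor$. After multiplication by $r^2/t^2$, the error in Step 1 is $\gamma U/32$. Together with \eqref{eq:round}, the total error is at most $g/2$. By \eqref{eq:maxW}, we get $|\MC(H)-\theta_0|\le g/2$ in the satisfiable case, and $\MC(H)\le\theta_0-7g/2$ in the unsatisfiable case. Since $g\ge2$, this proves parts 1 and 2.

Finally, \eqref{eq:par} and the choice of constants give
\[
|V(H)|\le\eps_0n,\qquad D_W\le\eps_0D,\qquad g\le U\le\eps_0nj/4,\qquad g\ge8Mmrj\ge j(|V(H)|+c_1n).
\]
They also give $0\le\theta\le|E(H)|/2+\sqrt2\,U\le\eps_0nD$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pcp}]
Dinur's theorem~\cite{Dinur} maps a formula of size $s$ to a 3-CNF formula with $s\cdot\poly(\log s)$ clauses. It preserves satisfiability, and in the unsatisfiable case every assignment violates a constant fraction of the clauses. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the constraints $(\ell_1,\ell_2,w)$ and $(\neg w,\ell_3,z)$. Here $w$ is a fresh variable and $z$ is shared by all clauses. Negating all variables preserves every constraint, so we may take $z$ to be false. The two constraints can then both be satisfied exactly when the clause is satisfied. The expander replacement of Papadimitriou and Yannakakis~\cite{PY} now bounds the number of occurrences, at the cost of constant factors in the size and the gap. It uses only equality constraints, and $x=y$ is the constraint $(x,\neg y,\neg y)$.
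\end{proof}

\section{Proof of the main result for the Ising model: Theorem~\ref{thm:main}}\label{sec:proof}

Let $b=|\beta|$, so that $\mu_{G,\beta}(\sigma)\propto e^{b\cdot\cut_G(\sigma)}$. We write $\partial S$ for the set of edges leaving a vertex set $S$.

\paragraph{The gadgets.}
The first gadget is an unbalanced bipartite expander. The second is needed only for small $d$.

\begin{lemma}\label{lem:X}
For every $\eta\in(0,1)$ there are $\lambda\in(0,\eta/4)$ and $D_1$ such that, for all integers $D_1\le D\le n$, one can construct in time $\poly(n)$ a bipartite graph $X$ with sides $X^+$ and $X^-$ satisfying:
\begin{enumerate}
\item $|X^+|\ge\lambda n$, \ $|X^-|\ge(\frac12-\frac\eta4)n$, \ and $|X|\le(\frac12-\frac\eta8)n$;
\item the maximum degree is at most $D/2$;
\item $|\partial S|\ge2\lambda D|S|$ for every set $S$ with $|S|\le|X|/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:Z}
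For every $D_0\ge3$ there is a bipartite graph $Z$ with $2D_0^2$ vertices and maximum degree $3$ that has $D_0$ \emph{ports}, all of degree $2$ and on the same side, with the following property. If a nonempty set $S$ contains $i\le D_0/2$ ports, then $|\partial S|\ge i+1$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:gadgets}.

\paragraph{Parameters.}
Take $\lambda$ and $D_1$ from Lemma~\ref{lem:X}. Let $\eps_0=\lambda^2/40$, and take $c_1$ from Lemma~\ref{lem:cut}. Set
\[
D_0=\lceil\max\{D_1,\,2/\eps_0,\,1/c_1\}\rceil,\qquad D=\max\{d,D_0\},\qquad j=\lceil1/b\rceil .
\]
We distinguish two cases.
\begin{itemize}
\item The \emph{cold} case is $b\ge1$. Here $j=1$ and $N=n$. We may assume $d\le\lambda n$. Indeed, replacing a larger $d$ by $\lfloor\lambda n\rfloor$ leaves $K\ge\lambda n$, so the hypotheses still hold if $c\le\lambda$.
\item The \emph{warm} case is $b<1$. Here $d\ge C\ln n$ and $j\le2/b\le2d/(C\ln n)$. For large $n$ we thus have $D=d$ and $j\le\min\{c_1d,\,d/4,\,\lfloor\eps_0n\rfloor\}$.
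\end{itemize}
If $d<D_0$, we are in the cold case. We then carry out the construction below with $\lfloor n/(2D_0^2)\rfloor$ in place of $n$, to leave room for its last step.

\paragraph{Testing instance construction.}
Let $\Phi$ have at most $cN$ constraints. For $c$ small enough, Lemma~\ref{lem:cut} applies and gives $H$, $\theta$ and $g$. Since $bj\ge1$, the original value of $n$ satisfies
\begin{equation}\label{eq:gap}
bg\ge|V(H)|+c_2n,\qquad\text{where }c_2=c_1/(4D_0^2).
\end{equation}
We build graphs $G$ and $G^*$ on the same vertices, together with a configuration $\so$.

\begin{enumerate}
\item Take two copies $X_1,X_2$ of $X$. Let $\so$ be $+1$ on $X_1^+\cup X_2^+$ and $-1$ on $X_1^-\cup X_2^-$.
\item Add $H$, and let $\so=+1$ on $H$. Join each vertex of $H$ to $a=\lfloor\eps_0D\rfloor$ vertices of $X_1^-$ and to $a$ vertices of $X_2^-$.
\item Let $F$ be a simple $j$-regular bipartite graph with $\lfloor\eps_0n\rfloor$ vertices on each side. For each vertex $v$ of $F$, add two \emph{tuning vertices} $v_1,v_2$. Let $\T$ be the set of tuning vertices. Let $\so=+1$ on the copies of the first side of $F$. On the copies of the second side, let $\so=-1$ in the cold case and $\so=+1$ in the warm case.

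Join $v_i$ to $d-j$ gadget vertices whose spin in $\so$ is opposite to its own. Take as many as possible from $X_i$, and the rest from the other gadget. In the cold case they all lie in $X_i$, because $d\le\lambda n$. In the warm case there are enough, because $d\le2|X^-|$.
\item For $uv\in E(F)$, call $u_1v_1,u_2v_2$ the \emph{parallel} edges and $u_1v_2,u_2v_1$ the \emph{crossed} edges. In the cold case, $G$ gets all parallel edges and $G^*$ gets all crossed edges. In the warm case the roles are reversed. These \emph{tuning edges} are the only difference between $G$ and $G^*$.
\end{enumerate}

For $x\in\{\pm1\}^{V(H)}$, obtain $\sigma^x$ from $\so$ by flipping $X_2$ and all the vertices $v_2$, and by placing $x$ on $H$. In $\sigma^x$, exactly $a$ of the $2a$ gadget edges at each vertex of $H$ are cut. Hence
\[
\cut_G(\sigma^x)-\cut_G(\so)=\cut_H(x)-\omega
\]
for an integer $\omega$ that does not depend on $x$. There are at most $5\eps_0n$ vertices outside the gadgets, each of degree at most $D$, so $|\omega|\le5\eps_0nD$.

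\begin{enumerate}
\setcounter{enumi}{4}
\item An edge between $X_1^+$ and $X_2^-$ raises $\omega$ by one, and an edge between $X_1^+$ and $X_2^+$ lowers it by one. Add $|\theta-\omega|\le6\eps_0nD$ edges of the appropriate kind to both graphs, so that $\omega=\theta$.
\end{enumerate}

In steps 2, 3 and 5, choose the endpoints on each side of each gadget in cyclic order. Each side has at least $\lambda n$ vertices, so a gadget vertex gets at most $11\eps_0D/\lambda+2\le\lambda D$ new edges. The graphs are simple, have maximum degree at most $D$, and have at most $(1-\eta/4+5\eps_0)n\le n$ vertices. Tuning vertices have degree exactly $d$.

\begin{enumerate}
\setcounter{enumi}{5}
\item If $d<D_0$, replace each vertex outside $\T$ by a copy of $Z$, and attach its edges to distinct ports in the same way in both graphs. A configuration lifts to the new graphs by giving the port side of each copy the old spin, and the other side the opposite spin. Lifting adds the same constant to every cut. We keep the names $\so$ and $\sigma^x$ for the lifts.
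\end{enumerate}

Now $G$ and $G^*$ have maximum degree at most $d$ and at most $n$ vertices. We pad them with isolated vertices to reach exactly $n$. These have independent uniform spins in both models, and we ignore them below.

For any $\sigma$, the number of cut parallel edges minus the number of cut crossed edges is
\begin{equation}\label{eq:switch}
-\tfrac12\sum_{uv\in E(F)}(\sigma_{u_1}-\sigma_{u_2})(\sigma_{v_1}-\sigma_{v_2}).
\end{equation}
This vanishes at $\so$. At $\sigma^x$ it equals $2|E(F)|$ in the cold case and $-2|E(F)|$ in the warm case. Since $|E(F)|\ge\eps_0nj/2\ge2g$, we obtain
\begin{equation}\label{eq:phases}
\cut_G(\sigma^x)-\cut_G(\so)=\cut_H(x)-\theta,\qquad
\cut_{G^*}(\sigma^x)-\cut_{G^*}(\so)\le\cut_H(x)-\theta-4g .
\end{equation}

Write $\mu=\mu_{G,\beta}$ and $\mu^*=\mu_{G^*,\beta}$, and let
\[
\delta=n^2e^{8-K}+2e^{-c_2n}.
\]
The next two lemmas assume that $C$ is large enough and that $H$ satisfies parts 1 and 2 of Lemma~\ref{lem:cut}.

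\begin{lemma}\label{lem:tv}
If $\Phi$ is unsatisfiable, then $\TV{\mu}{\mu^*}\le2\delta$. If $\Phi$ is satisfiable, then $\TV{\mu}{\mu^*}\ge1-6e^{-c_2n}$.
\end{lemma}

\begin{lemma}\label{lem:sample}
In time $\poly(n)$ one can sample from a distribution $\nu$ with $\TV{\nu}{\mu^*}\le\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $c\le c_2$ and $C\ge100(e^8+2)$, so that $L\delta\le0.01$. Run the tester for at most $T$ steps on $(G,\beta)$ and $L$ independent samples from $\nu$. Declare $\Phi$ satisfiable if it rejects.

If $\Phi$ is unsatisfiable, the joint law of the samples is within $3L\delta\le0.03$ of $\mu^{\otimes L}$. The tester then accepts with probability at least $0.72$. If $\Phi$ is satisfiable, the joint law is within $0.01$ of $(\mu^*)^{\otimes L}$, and $\TV{\mu}{\mu^*}\ge0.99$. The tester then rejects with probability at least $0.74$. The construction of $H$ fails with probability at most $0.01$, so the answer is correct with probability at least $2/3$.
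\end{proof}

\subsection{Relating the two models: proofs of Lemmas~\ref{lem:tv} and~\ref{lem:sample}}

Both proofs compare an arbitrary configuration with one of the \emph{reference configurations} $\pm\so$ and $\pm\sigma^x$. Let $\kappa=d-1$ in the cold case and $\kappa=d-2j$ in the warm case. In the warm case $bj\le2$, so in both cases
\[
\kappa\ge d/2\qquad\text{and}\qquad 2b\kappa\ge K-8 .
\]

\begin{lemma}\label{lem:repair}
There are a constant $\lambda_1\in(0,1/2)$, depending only on $\eta$, and a map $\sigma\mapsto\bar\sigma$ to the reference configurations that fixes each of them, such that the following holds. Let $S$ be the set of vertices on which $\sigma$ and $\bar\sigma$ disagree, and let $\Gamma\in\{G,G^*\}$. Then
\[
\cut_\Gamma(\bar\sigma)-\cut_\Gamma(\sigma)\ge
\begin{cases}
\kappa|S\cap\T|+\lambda_1d\,|S\setminus\T|&\text{if }\bar\sigma=\pm\so,\\
\lambda_1d\,|S|&\text{otherwise.}
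\end{cases}
\]
\end{lemma}

\begin{proof}
Consider first the graphs before step 6. For $i=1,2$, choose a sign $\pi_i$ such that $\sigma$ agrees with $\pi_i\so$ on at least half of $X_i$. If $\pi_1=\pi_2$, let $\bar\sigma=\pi_1\so$. Otherwise let $\bar\sigma=\pi_1\sigma^x$, with $x$ chosen so that $\bar\sigma$ agrees with $\sigma$ on $H$. We pass from $\sigma$ to $\bar\sigma$ in two stages.

First flip the vertices of $S$ that lie in the gadgets. Inside $X_i$, the uncut edges are exactly those leaving $S\cap X_i$, and they all become cut. By Lemma~\ref{lem:X}, this gains at least $2\lambda D$ edges per flipped vertex. Each flipped vertex has at most $\lambda D$ other edges, so the net gain is at least $\lambda D$ per vertex.

Then flip the rest of $S$. Suppose $\bar\sigma=\pm\so$. A vertex of $H$ gains its $2a$ gadget edges and loses at most $a$ edges of $H$, for a net gain of at least $a\ge\eps_0D/2$. A tuning vertex gains its $d-j$ gadget edges. In the warm case it loses at most $j$ tuning edges. In the cold case it loses none, since $\bar\sigma$ cuts every tuning edge. Its net gain is therefore at least $\kappa$.

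Suppose instead that $\bar\sigma=\pm\sigma^x$. Only tuning vertices remain to be flipped. If $v_i$ has $o$ neighbors in $X_i$, it gains $o$ edges and loses at most $d-o$. If $o=d-j$, then $2o-d\ge d/3$. Otherwise $o=|X^-|$, and $2o-d\ge\eta n/2\ge\eta d/2$. This proves the lemma with $\lambda_1=\eps_0/2$ when step 6 is not needed.

If step 6 is applied, add a preliminary stage. Reset each copy of $Z$ to a proper $2$-coloring that agrees with $\sigma$ on at least half of its ports. By Lemma~\ref{lem:Z}, each copy that changes gains at least one more internal edge than it loses at its ports. The result is a lifted configuration, to which we apply the two stages above. The tuning vertices contribute as before. Every vertex of $S\setminus\T$ lies in a copy of $Z$ that was reset or flipped, and each such copy contributes at least $\min\{1,\eps_0d/2\}$. Since $d<D_0$, the lemma holds with $\lambda_1=\min\{1/D_0,\eps_0/2\}/(2D_0^2)$.
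\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
Let $\xi=e^{-\lambda_1bd}$. If $C\ge2/\lambda_1$, then $\xi\le n^{-2}$, and so $\sum_S\xi^{|S|}\le(1+\xi)^n\le2$. For $\Gamma\in\{G,G^*\}$, use the weights
\[
w_\Gamma(\sigma)=\exp\bigl(b\,(\cut_\Gamma(\sigma)-\cut_\Gamma(\so))\bigr).
\]
Partition the configurations into three sets:
\[
\Omega_0=\{\bar\sigma=\pm\so,\ |S\cap\T|\le1\},\qquad
\Omega_1=\{\bar\sigma=\pm\so,\ |S\cap\T|\ge2\},\qquad
\Omega_2=\{\bar\sigma\ne\pm\so\}.
\]
On $\Omega_0$ every term of \eqref{eq:switch} vanishes, so $w_G=w_{G^*}$ there. A configuration is determined by the pair $(\bar\sigma,S)$. Since $\kappa\ge\lambda_1d$, Lemma~\ref{lem:repair} gives
\[
w_\Gamma(\Omega_0)\ge2,\qquad w_\Gamma(\Omega_0\cup\Omega_1)\le4,\qquad
w_\Gamma(\Omega_1)\le2\binom n2e^{-2b\kappa}(1+\xi)^n\le2n^2e^{8-K},
\]
and
\[
\max_xw_\Gamma(\sigma^x)\le w_\Gamma(\Omega_2)\le4\cdot2^{|V(H)|}\max_xw_\Gamma(\sigma^x).
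\]

By \eqref{eq:phases} and Lemma~\ref{lem:cut}, we have $\max_xw_{G^*}(\sigma^x)\le e^{-bg}$ whether or not $\Phi$ is satisfiable. Then \eqref{eq:gap} gives
\begin{equation}\label{eq:hidden}
\mu^*(\Omega_2)\le2e^{-c_2n}\qquad\text{and}\qquad\mu^*(\Omega_1\cup\Omega_2)\le\delta .
\end{equation}
If $\Phi$ is unsatisfiable, then also $\max_xw_G(\sigma^x)\le e^{-bg}$, and the same bounds hold for $\mu$. The two distributions agree when conditioned on $\Omega_0$, so $\TV{\mu}{\mu^*}\le2\delta$.

If $\Phi$ is satisfiable, then $w_G(\Omega_2)\ge e^{bg}\ge e^{c_2n}$. Hence $\mu(\Omega_2)\ge1-4e^{-c_2n}$, and the claim follows from \eqref{eq:hidden}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $\ell=\lceil4/\lambda_1\rceil$. Let $\nu$ be $\mu^*$ conditioned on the set of configurations within Hamming distance $\ell$ of $\so$ or $-\so$. This set has polynomial size, so we can sample from $\nu$ by listing it. A configuration outside the set either lies in $\Omega_2$, or has $\bar\sigma=\pm\so$ and $|S|>\ell$. Since $n\xi\le\xi^{1/2}\le1/2$, Lemma~\ref{lem:repair} and \eqref{eq:hidden} give
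\[
\TV{\nu}{\mu^*}\le2e^{-c_2n}+\sum_{i>\ell}(n\xi)^i\le2e^{-c_2n}+\xi^{\ell/2}\le2e^{-c_2n}+e^{-2bd}\le\delta.\qedhere
\]
\end{proof}

\section{Properties of the gadgets}\label{sec:gadgets}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
We use a standard expander family; see, e.g.,~\cite{Dinur}. There are constants $d_0$ and $h_0\in(0,1]$ such that, for every $m$, one can construct in time $\poly(m)$ a simple $m$-vertex graph $X_0$ of maximum degree at most $d_0$ with $|\partial I|\ge h_0\min\{|I|,m-|I|\}$ for all vertex sets $I$. Set
\[
\rho_-=\Bigl\lfloor\frac{\eta D}{32d_0}\Bigr\rfloor,\qquad
\rho_+=\Bigl\lfloor\frac{\eta\rho_-}{16}\Bigr\rfloor,\qquad
m=\Bigl\lceil\Bigl(\frac12-\frac\eta4\Bigr)\frac n{\rho_-}\Bigr\rceil .
\]
For $D_1$ large enough, both $\rho_+$ and $\rho_-$ are $\Theta(D)$, with constants depending on $\eta$. Replace each vertex of $X_0$ by a \emph{block} with $\rho_+$ vertices in $X^+$ and $\rho_-$ vertices in $X^-$. Join a vertex of $X^+$ to a vertex of $X^-$ if their blocks are equal or adjacent. Parts 1 and 2 follow for small enough $\lambda$.

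For part 3, consider first a set $I$ containing at most half of one block. Suppose it contains fractions $y$ and $y'$ of the two sides. The number of edges leaving $I$ inside the block is $\rho_+\rho_-(y+y'-2yy')$. If $y,y'\le1/2$, this is at least $\rho_+\rho_-(y+y')/2$. Otherwise exactly one of $y,y'$ exceeds $1/2$, and it is at least $\rho_+\rho_-/2$. In both cases it is at least $\rho_+|I|/2$.

Now let $|S|\le|X|/2$. Let $S'$ be the union of the blocks that have more than half of their vertices in $S$, and let $z=|S\triangle S'|$. The previous paragraph gives $|\partial S|\ge\rho_+z/2$. Each edge of $X_0$ corresponds to $2\rho_+\rho_-\ge\rho_+(\rho_++\rho_-)$ edges of $X$. Hence
\[
|\partial S|+Dz\ge|\partial S'|\ge h_0\rho_+\min\{|S'|,|X\setminus S'|\}\ge h_0\rho_+(|S|-z).
\]
Substituting $z\le2|\partial S|/\rho_+$ gives $h_0\rho_+|S|\le(3+2D/\rho_+)|\partial S|$. Part 3 follows for small enough $\lambda$.
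\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Take $D_0$ disjoint cycles of length $2D_0$, each colored alternately black and white. Make one black vertex of each cycle a port. For each pair of cycles, add an edge from an unused black vertex of one to an unused white vertex of the other, avoiding the ports.

Suppose $S$ contains $i_1$ cycles entirely, misses $i_2$ cycles, and splits the other $i_0$. Then $|\partial S|\ge2i_0+i_1i_2$. Since $S$ contains at most half of the ports, $i\le i_0+\min\{i_1,i_2\}$. If $i_0\ge1$, the claim follows from $i_1i_2\ge\min\{i_1,i_2\}$. If $i_0=0$, then $i_1,i_2\ge1$ and $i_1+i_2\ge3$, so $i_1i_2\ge\min\{i_1,i_2\}+1$.
\end{proof}

\section{Identity testing algorithms for the Ising model}\label{sec:alg}

In this section $\beta$ and $\beta^*$ are arbitrary real numbers, and $b=|\beta|$. Write $\mu=\mu_{G,\beta}$ and $\mu^*=\mu_{G^*,\beta^*}$, with expectations $\E$ and $\E^*$. For a pair of vertices $e=\{u,v\}$, let $\sigma_e=\sigma_u\sigma_v$ and
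\[
\Delta_e=\tfrac12\bigl(\beta^*\,\mathbf 1\{e\in E(G^*)\}-\beta\,\mathbf 1\{e\in E(G)\}\bigr).
\]
Then $\mu^*(\sigma)\propto\mu(\sigma)\exp(\sum_e\Delta_e\sigma_e)$. Let $\Delta_{\max}=\max_e|\Delta_e|$. We have $\mu^*\ge e^{-n^2\Delta_{\max}}\mu$ pointwise, so
\begin{equation}\label{eq:dmax}
\TV{\mu}{\mu^*}\le n^2\Delta_{\max}.
\end{equation}

\begin{fact}\label{fact:trunc}
If $\beta',\beta''$ have the same sign and $|\beta'|,|\beta''|\ge y$, then $\TV{\mu_{G,\beta'}}{\mu_{G,\beta''}}\le2^{n+1}e^{-y}$.
\end{fact}

\begin{proof}
Since $A(\sigma)$ is an integer, both distributions are within $2^ne^{-y}$ of the uniform distribution on their common set of most likely configurations.
\end{proof}

\subsection{The tester above the threshold: proof of Theorem~\ref{thm:alg}}

The tester weights each sample by the inverse of its conditional probability at a pair of vertices. This is a two-site relative of interaction screening~\cite{VMLC}. Arguments that flip the two ends of an edge also appear in~\cite{SW}.

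For a pair $B$, let $p_B(\sigma)$ be the probability under $\mu$ of the spins of $\sigma$ on $B$, conditioned on all its other spins. This is easy to compute from $(G,\beta)$. For a pair $e$ that meets $B$ and a sign $s$, define
\[
Y_{B,e,s}(\sigma)=\frac{\mathbf 1\{\sigma_e=s\}}{2\,p_B(\sigma)} .
\]
Exactly two of the four assignments to $B$ give $\sigma_e=s$, so $\E\,Y_{B,e,s}=1$.

Let $m_B$ be the number of edges of $G$ with exactly one endpoint in $B$. Call $B$ \emph{admissible} if $b\,m_B\le K+2$. Flipping one spin of $B$ changes at most $d$ edges, and flipping both changes $m_B$ edges. For admissible $B$ we therefore have $p_B\ge e^{-K-2}/4$ and $0\le Y_{B,e,s}\le2e^{K+2}$.

\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textbf{Tester.} Let $\tau=1/(64n^3)$, and draw $L=\lceil C_1e^Kn^6\ln n\rceil$ samples, where $C_1$ is a large constant. Reject if, for some admissible $B$, some $e$ meeting $B$ and some $s$, the empirical mean of $Y_{B,e,s}$ differs from $1$ by more than $\tau/2$. Otherwise accept.}}
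\end{center}

\begin{lemma}\label{lem:two}
Suppose $\Delta_{\max}>0$. For every pair $B$ there are $e$ and $s$ such that
\[
|\E^*Y_{B,e,s}-1|\ge\frac{|\Delta_B|\,(1-e^{-|\Delta_B|})}{8n\,\Delta_{\max}} .
\]
\end{lemma}

\begin{proof}
Fix the spins outside $B$. For $x\in\{\pm1\}^B$, let $p(x)$ and $p^*(x)$ be its conditional probabilities under $\mu$ and $\mu^*$. Let $f(x)=\sum_{e\cap B\ne\emptyset}\Delta_e\sigma_e$, where $\sigma$ equals $x$ on $B$, and let $f_{\max}=\max_xf(x)$. Then $\sum_xf(x)=0$. Averaging $f$ over the two assignments with $\Delta_B\sigma_B=|\Delta_B|$ (either pair $x,-x$ if $\Delta_B=0$) shows that $f_{\max}\ge|\Delta_B|$.

We have $p^*(x)/p(x)=e^{f(x)}/\sum_yp(y)e^{f(y)}$, and the denominator is at most $e^{f_{\max}}$. Every term $f(x)(e^{f(x)}-1)$ is nonnegative. Hence
\[
\sum_xf(x)\frac{p^*(x)}{p(x)}=\frac{\sum_xf(x)(e^{f(x)}-1)}{\sum_yp(y)e^{f(y)}}\ge f_{\max}(1-e^{-f_{\max}})\ge|\Delta_B|(1-e^{-|\Delta_B|}).
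\]
Taking the expectation under $\mu^*$ over the spins outside $B$ gives
\[
\sum_{e\cap B\ne\emptyset}\Delta_e\,\E^*\bigl[Y_{B,e,+1}-Y_{B,e,-1}\bigr]\ge\tfrac12|\Delta_B|(1-e^{-|\Delta_B|}).
\]
The left side has at most $2n$ terms, so it is at most $4n\Delta_{\max}\max_{e,s}|\E^*Y_{B,e,s}-1|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The tester computes at most $2n^3$ statistics, each taking values in $[0,2e^{K+2}]$. By the multiplicative Chernoff bound, a statistic with mean $1$ triggers rejection with probability at most $2\exp(-\Omega(\tau^2Le^{-K}))$. The same bound applies to the probability that a statistic with mean outside $(1-\tau,1+\tau)$ fails to trigger rejection. For large $C_1$ this bound is at most $n^{-4}$. In particular, the tester accepts with probability $1-o(1)$ if $\mu^*=\mu$.

Suppose $\TV{\mu}{\mu^*}>1/3$. By Fact~\ref{fact:trunc}, truncating $|\beta^*|$ at $2n+2K$ changes the law of the $L$ samples by $o(1)$. We may thus assume that $|\beta^*|\le2n+2K$ and $\TV{\mu}{\mu^*}\ge1/4$. By \eqref{eq:dmax}, $\Delta_{\max}\ge1/(4n^2)$. It remains to find an admissible $B$ for which the bound in Lemma~\ref{lem:two} is at least $\tau$.

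Let $B_0$ be a pair with $|\Delta_{B_0}|=\Delta_{\max}$. If $B_0$ is admissible, it gives the bound $(1-e^{-\Delta_{\max}})/(8n)\ge\tau$.

Suppose $B_0$ is not admissible. Then $b>1$ and $m_{B_0}>2d-2$. So $B_0$ is not an edge of $G$, and one of its vertices, say $u$, has degree $d$ in $G$. Since $\Delta_{B_0}\ne0$, the pair $B_0$ is an edge of $G^*$, and $\Delta_{\max}=|\beta^*|/2\le3nb$. The degree of $u$ in $G^*$ is at most $d$, so some edge $B$ of $G$ at $u$ is missing from $G^*$. This pair has $m_B\le2d-2$, so it is admissible, and $|\Delta_B|=b/2$. It gives the bound $(1-e^{-1/2})/(48n^2)\ge\tau$.
\end{proof}

\subsection{The tester below the threshold: proof of Theorem~\ref{thm:few}}

We use the following form of the sampling theorem in~\cite{KLR}.

\begin{thm}[\cite{KLR}]\label{thm:KLR}
Let $J$ be a symmetric $n\times n$ matrix with $d_+$ eigenvalues larger than $1/2$, whose negative eigenvalues sum to $-\Sigma$. One can sample within total variation distance $\zeta$ of the distribution proportional to $\exp(\frac12\sigma^\top J\sigma)$ on $\{\pm1\}^n$ in time $(n(1+\|J\|)/\zeta)^{O(1+d_+)}e^{O(\Sigma)}$.
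\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Suppose $\TV{\mu}{\mu^*}>1/3$, and for the analysis truncate $|\beta|$ and $|\beta^*|$ at $2n$. By Fact~\ref{fact:trunc}, this moves both distributions by $e^{-\Omega(n)}$. After truncation, $\sum_e|\Delta_e|\le n^3$. As in~\cite{DDK}, Pinsker's inequality gives
\[
\sum_e\Delta_e(\E^*\sigma_e-\E\sigma_e)=\mathrm{KL}(\mu^*\|\mu)+\mathrm{KL}(\mu\|\mu^*)\ge4\TV{\mu}{\mu^*}^2\ge\tfrac14 .
\]
So for the original models, $|\E^*\sigma_e-\E\sigma_e|\ge1/(5n^3)$ for some $e$. It therefore suffices to estimate every $\E^*\sigma_e$ and every $\E\sigma_e$ to within $1/(30n^3)$. For $\mu^*$ this takes $O(n^6\log n)$ samples. For $\mu$ it takes time $2^n\poly(n)$ by enumeration.

If $N<n$, we can instead estimate $\E\sigma_e$ using Theorem~\ref{thm:KLR}. Let $J_0$ be $\beta/2$ times the adjacency matrix of $G$, and let $J=J_0+I/4$. This matrix defines $\mu$. The squared eigenvalues of $J_0$ sum to at most $\beta^2nd/4=N/4$. Hence $d_+\le4N$, $\Sigma\le N$ and $\|J\|\le n$, and the running time is $n^{O(1+N)}$.
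\end{proof}

\section{Lower bounds for proper $q$-colorings}\label{sec:col}

We use the degree-reducing gadget of Bez\'akov\'a et al.\ and change the problem we reduce from.

\begin{lemma}[{\cite[Section 7.2]{BBCSV}}]\label{lem:colgadget}
Fix $q\ge3$ and let $d\ge d_c(q)$. For every $m\ge1$ there is an explicit graph with $O(m)$ vertices and maximum degree at most $d$ that has at least $m$ ports, each of degree at most $d-1$. The other vertices form disjoint $(q-1)$-cliques. The proper $q$-colorings are exactly those that give all ports one color and give each clique the other $q-1$ colors.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
Let $\Psi$ be a 3-CNF formula of size $s$ on variables $x_i$. With a new variable $z$, form
\[
\Psi'=\bigwedge_i(z\vee\neg x_i)\ \wedge\bigwedge_{\psi\text{ a clause of }\Psi}(\neg z\vee\psi).
\]
Its only solution with $z$ false sets every variable to false. It has a solution with $z$ true exactly when $\Psi$ is satisfiable.

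Apply the standard reduction to 3-coloring~\cite{GJS} to $\Psi'$. It uses a triangle $\mathsf T,\mathsf F,\mathsf B$, and the two literals of each variable form a triangle with $\mathsf B$. Each clause has a constant-size gadget, attached only to its literals and to $\mathsf T,\mathsf F,\mathsf B$. The gadget can be colored exactly when one of its literals has the color of $\mathsf T$. Let $m=O(s)$ be the total number of vertices in the clause gadgets.

Add $2m+10$ vertices adjacent to $z$ and $\mathsf T$. Then add a $(q-3)$-clique adjacent to all the vertices so far. Call the result $\hat G$, and let $\hat G^*$ be $\hat G$ with the extra edge $z\mathsf T$. Each of the $2m+10$ vertices has two available colors if $z$ is true, and one if $z$ is false.

The colorings of $\hat G^*$ are the colorings of $\hat G$ in which $z$ is false. There are at most $q!\,3^m$ of them. They are easy to sample: color $\mathsf T,\mathsf F,\mathsf B$ and the clique uniformly, which determines all literals and the $2m+10$ added vertices, and then color the clause gadgets independently. If $\Psi$ is unsatisfiable, then $\mu_{\hat G}=\mu_{\hat G^*}$. If $\Psi$ is satisfiable, then $\hat G$ has at least $q!\,2^{2m+10}$ colorings with $z$ true, so $\TV{\mu_{\hat G}}{\mu_{\hat G^*}}\ge1-2^{-10}$.

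In both graphs, replace each vertex by a gadget from Lemma~\ref{lem:colgadget} with at least as many ports as its degree in $\hat G^*$. Let each edge use its own two ports. The resulting graphs $G$ and $G^*$ have $O(s)$ vertices and maximum degree at most $d$, and we pad them with isolated vertices. A uniform coloring of either graph is a uniform coloring of the original graph, extended independently and uniformly to the remaining vertices. The total variation distance is therefore unchanged, and we can still sample from $\mu_{G^*}$ in polynomial time. Running the tester on $G$ with these samples decides $\Psi$.
\end{proof}

\section{Discussion}

For $d\le(1-\eta)n$, our upper and lower bounds on the sample threshold differ by a factor $O(n^8\log n)$, which we have not tried to optimize. For $d=n-o(n)$ we determine the exponent only up to a factor $1+o(1)$, because the gadgets take up a constant fraction of the vertices. Whether the threshold is $e^Kn^{\pm O(1)}$ in that range remains open.

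Below the threshold, the reduction encodes instances of size $\Omega(N)$, while the tester of Theorem~\ref{thm:few} takes time $2^{O(N\log n)}$. We do not know whether the logarithm can be removed. For colorings, our results say nothing about the degrees $q\le d<d_c(q)$.

\end{document}
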